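\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BG}{\mathscr{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\TrGr}{TrGr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\V}{V}

\theoremstyle{plain}
\newtheorem{introteo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Tropical Chow hypersurfaces]{An Elementary Approach to Tropical Chow Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
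Tripoli expressed the tropicalization of the Chow hypersurface $Z_X$ of a projective variety $X$ as the Minkowski sum of a copy of $\Trop(X)$ and a fixed fan. We prove this theorem, with multiplicities and in every characteristic, by differentiating the Chow form and counting the points of one finite scheme. The Sturmfels--Tevelev formula, on which the original proof rests, is not assumed. We also give a short polyhedral proof that $\Trop(Z_X)$ determines $\Trop(X)$. Tripoli proved this for fan curves in three-space and conjectured it in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\IP^n$ be a variety of pure codimension $k+1$, each of whose components meets the torus $\T^n$. The $k$-planes incident to $X$ form its \emph{Chow hypersurface}
\[
Z_X=\{L\in\Gr(k,n)\mid L\cap X\neq\emptyset\}.
\]
This construction, due to Cayley, Chow and van der Waerden, encodes $X$ by one equation (see \cite[Chapter 3]{GKZ}). The weight polytope of that equation was studied in \cite{KSZ}. Fink \cite{Fink} computed it from $\Trop(X)$, and showed that different tropical varieties can give the same polytope.

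Tripoli \cite{Tri} considered instead the tropicalization of $Z_X$ in the Pl\"ucker embedding. Write $\Lambda_w$ for the tropical linear space of a point $w$ of the tropical Grassmannian $\TrGr(k,n)$.

\begin{introteo}[Tripoli]\label{thm:set}
As a set,
\[
\Trop(Z_X)=\{w\in\TrGr(k,n)\mid \Lambda_w\cap\Trop(X)\neq\emptyset\}.
\]
\end{introteo}

The main theorem of \cite{Tri} (Theorems 2 and 2.6 there) also gives the multiplicities. Put $\psi(x)=(\prod_{i\in I}x_i)_I$ and $\varphi(v)=(\sum_{i\in I}v_i)_I$, where $I$ runs over the $(k+1)$-subsets of $\{0,\dots,n\}$. Let $\BG_u$ be the variety of $k$-planes through $u=[1:\dots:1]$, and let $\Gamma_0=\Trop(\BG_u)$. The Hadamard product, written $\star$, is the closure of the set of coordinatewise products. The Minkowski sum is written $+$.

\begin{introteo}[Tripoli]\label{thm:main}
We have $Z_X=\psi(X\cap\T^n)\star\BG_u$ and, as weighted polyhedral complexes,
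\[
\Trop(Z_X)=\varphi(\Trop(X))+\Gamma_0.
\]
The support of $\Gamma_0$ is $\{w\in\TrGr(k,n)\mid 0\in\Lambda_w\}$.
\end{introteo}

The proof in \cite{Tri} parametrizes $Z_X$ by torus translates of $\BG_u$. It then quotes the irreducibility of Chow hypersurfaces, the fact that a general member of $Z_X$ meets $X$ only once, and the formula for tropicalizing a Hadamard product with multiplicities. The last of these carries the weight of the argument. It is an instance of the Sturmfels--Tevelev formula \cite{ST}, which for nontrivial valuations was proved using nonarchimedean analytic geometry \cite{BPR} or intersection theory over non-noetherian valuation rings \cite{OP}.

We keep Tripoli's parametrization and dispense with all three quotations. The first two are replaced by one use of the chain rule, which inverts the parametrization. The third is replaced by a count of points, whose key input is that a finitely generated torsion-free module over a valuation ring is free. From tropical geometry we assume only the facts needed to define $\Trop(X)$, its weights, and $\Lambda_w$. They are stated in Section~\ref{sec:structure}.

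The longest proof in \cite{Tri} concerns the converse problem. For a weighted complex $\Sigma$ put $Z_\Sigma=\varphi(\Sigma)+\Gamma_0$. A case analysis of the computed fan $\Gamma_0$ shows that $Z_\Sigma$ determines $\Sigma$ among fan curves in $\IR^4/\IR$ \cite[Theorem 3.9]{Tri}. The general statement is \cite[Conjecture 3.4]{Tri}, and we know of no earlier proof of it. In Section~\ref{sec:converse} we prove it without cases or computation.

\begin{introteo}\label{thm:inj}
Let $\Sigma,\Sigma'\subset\IR^{n+1}/\IR$ be weighted complexes of pure dimension $n-k-1$, balanced or not. If $Z_\Sigma=Z_{\Sigma'}$, then $\Sigma=\Sigma'$.
\end{introteo}

Section~\ref{sec:families} draws a consequence for families of varieties.

\subsection*{Notation}

The field $K$ is algebraically closed, of any characteristic, with a nontrivial valuation $\val:K^*\to\IR$. Its value group is $\Gamma_{\val}$, its valuation ring is $R$, and its residue field is $\kappa$. A point is \emph{rational} if it has coordinates in $\Gamma_{\val}$. Varieties are reduced but may be reducible. A superscript $\circ$ denotes intersection with the torus of the ambient projective space, and $\Trop(X)$ means $\Trop(X^\circ)$. Apart from $\psi$ and $\varphi$, a homomorphism of tori and its linear map on cocharacters share a name.

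Set $d=n-k-1$ and $N=\binom{n+1}{k+1}$, so that $\dim X=d$ and $\Gr(k,n)\subset\IP^{N-1}$. We write the points of $\IP^n$ with $x_0\neq0$ as $[1:y_1:\dots:y_k:z_0:\dots:z_d]$, and use the same letters $(y,z)$ on $\IR^{n+1}/\IR$. The standard chart $U\subset\Gr(k,n)$, with coordinates $(a,b)$, consists of the planes $z=a+by$, that is,
\[
z_j=a_j+\sum_{i=1}^k b_{ji}y_i\qquad(0\le j\le d).
\]
Up to sign, $a_j$ and $b_{ji}$ are ratios of Pl\"ucker coordinates, and $U$ contains $\Gr(k,n)^\circ$.

\section{The structure of tropical Chow hypersurfaces}\label{sec:structure}

We first parametrize $Z_X$, and then tropicalize the parametrization.

The torus $\T^n$ acts on $k$-planes. Scaling the columns of a matrix scales its maximal minors, so $x\cdot L=\psi(x)\star L$. The action is therefore given by the homomorphism
\[
\mu:\T^n\times\T^{N-1}\to\T^{N-1},\qquad (x,p)\mapsto\psi(x)\star p .
\]
We invert $\mu$ by differentiating the Chow form, a classical device that goes back to Kronecker.

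\begin{lemma}\label{lem:bir}
We have $Z_X=\psi(X^\circ)\star\BG_u$, and $\mu:X^\circ\times\BG_u^\circ\to Z_X^\circ$ is birational.
\end{lemma}

\begin{proof}
The projective variety $W=\{(x,L)\mid x\in X\cap L\}$ is a Grassmann bundle over $X$ and maps onto $Z_X$. The map $(x,L)\mapsto(x,x\cdot L)$ identifies $X^\circ\times\BG_u$ with the dense open part of $W$ over $X^\circ$. This proves the first claim. Moreover $\BG_u^\circ$ is dense in $\BG_u$, since it contains the row space of a Vandermonde matrix. It remains to show that $W\to Z_X$ is birational.

Let $X$ be irreducible. Since $\dim W=d+k(d+1)<\dim U$, some nonzero polynomial $F(a,b)$ vanishes on $Z_X\cap U$. Take $F$ of least degree. It is not constant, nor a $p$-th power in characteristic $p$, so it has a nonzero partial derivative. By minimality, that derivative does not vanish identically on $Z_X\cap U$.

For $(y,z)\in X^\circ$ we have $F(z-by,b)=0$ identically in $b$. Differentiating gives
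\begin{equation}\label{eq:chain}
\frac{\partial F}{\partial b_{ji}}(L)=y_i\,\frac{\partial F}{\partial a_j}(L)
\qquad\text{for }L\in U\text{ and }(y,z)\in X^\circ\cap L .
\end{equation}
Hence some $\partial F/\partial a_j$ does not vanish identically on $Z_X\cap U$. Now \eqref{eq:chain} expresses $y$, and with it $z=a+by$, as a rational function of $L$. This inverts $W\to Z_X$.

The inverse was built from $Z_X$ alone, so distinct irreducible varieties have distinct Chow hypersurfaces. The reducible case follows.
\end{proof}

We now fix the tropical language. A \emph{weighted complex} of dimension $e$ is a finite $\mathbb{Q}$-linear combination of $e$-dimensional polyhedra with rational slopes, taken up to subdivision. It can be written as a polyhedral complex whose maximal cells $\sigma$ have nonzero weights $m_\sigma$. Let $N_\sigma$ be the lattice of integer vectors parallel to $\sigma$. For an integral linear map $f$, the push-forward $f_*$ sends $\sigma$ to $[N_{f(\sigma)}:f(N_\sigma)]$ times $f(\sigma)$ if $f$ is injective on $\sigma$, and to zero otherwise. It is linear and functorial. Weights multiply in products, and the Minkowski sum is the push-forward of the product under addition. We write $\varphi(\Sigma)$ for $\varphi_*\Sigma$. It has the same weights as $\Sigma$, since each $v_i-v_j$ is a difference of two coordinates of $\varphi(v)$.

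Let $Y$ be a closed subvariety of pure dimension $e$ of a torus $T$. Let $A_Y\subset K[Y]$ be the $R$-algebra generated by the Laurent monomials. The initial degenerations of $Y$ are $\ini_0Y=\Spec(A_Y\otimes_R\kappa)$ and $\ini_vY=\ini_0(s^{-1}Y)$, where $s\in T$ has valuation $v$. We use the following basic facts \cite[Sections 3.2--3.4]{MS}.
\begin{enumerate}
\item[(A)] $\Trop(Y)$ is a $\Gamma_{\val}$-rational polyhedral complex of pure dimension $e$. For rational $v$, the conditions $v\in\Trop(Y)$, $v\in\val(Y)$ and $\ini_vY\neq\emptyset$ are equivalent.
\item[(B)] Subdivide $\Trop(Y)$ finely enough, and let $v$ be a rational point interior to a maximal cell $\sigma$. Then the components of $\ini_vY$ are cosets of the subtorus with cocharacter lattice $N_\sigma$. By definition, $m_\sigma$ is the sum of their multiplicities.
\end{enumerate}

A module over a valuation ring is flat if and only if it is torsion-free. Thus $A_Y\otimes_RA_{Y'}$ is torsion-free, and so equals $A_{Y\times Y'}$. It follows that $\ini_{(v,v')}(Y\times Y')=\ini_vY\times\ini_{v'}Y'$. Multiplicities of components multiply over the algebraically closed field $\kappa$, and we obtain the well-known equality of weighted complexes (compare \cite{CTY})
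\begin{equation}\label{eq:prod}
\Trop(Y\times Y')=\Trop(Y)\times\Trop(Y').
\end{equation}

Next we show that weights count points. Let $g:T\to\Gm^e$ be a homomorphism that is dominant on every component of $Y$, and let $\omega\in\Gamma_{\val}^e$. Give the function field $K(t)=K(t_1,\dots,t_e)$ of $\Gm^e$ the Gauss valuation
\[
\val\Big(\sum c_\alpha t^\alpha\Big)=\min_\alpha\,(\val(c_\alpha)+\alpha\cdot\omega),
\]
and extend it to an algebraic closure $\Omega$. The value group is still $\Gamma_{\val}$. Let $Y_t$ be the generic fibre of $g|_Y$, viewed as a finite scheme over $\Omega$. By the \emph{degree} of $g$ on $\ini_vY$ we mean the length of its geometric generic fibre there.

\begin{lemma}\label{lem:count}
Let $v$ be rational with $g(v)=\omega$. The degree of $g$ on $\ini_vY$ is the number of points of $Y_t$ of valuation $v$, counted with multiplicity.
\end{lemma}

Chambert-Loir and Ducros \cite{CLD} define weights analytically as degrees over Gauss points, and Gubler \cite[Proposition 7.11]{Gub} showed that these agree with (B). The lemma is an algebraic form of that comparison, and we prove it directly.

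\begin{proof}
Replacing $Y$ by $s^{-1}Y$ and $t$ by $t/g(s)$, where $\val(s)=v$, we may assume $v=0$ and $\omega=0$. Let $(S,\mm)$ be the valuation ring of $\Omega$, and put $B=A_Y\otimes_{R[t^{\pm1}]}S$. The degree in question is the dimension of $B/\mm B$ over $S/\mm$.

By dominance, $A_Y$ is torsion-free over $R[t^{\pm1}]$. The valuation ring of $K(t)$ is a localization of $R[t^{\pm1}]$, so the corresponding localization of $A_Y$ is flat over it. Hence $B$ is flat over $S$, and embeds in the coordinate ring $B\otimes_S\Omega$ of $Y_t$. Write that ring as $C_0\times C_1$, where $C_0$ collects the points of valuation $0$. Let $B_0$ be the image of $B$ in $C_0$.

For each point $P$ of $\Spec C_1$, choose a Laurent monomial $\chi$ with $\val\chi(P)<0$. Then $1-\chi/\chi(P)$ lies in $1+\mm B$ and vanishes at $P$. A product of powers of these elements gives $h\in1+\mm B$ that is zero in $C_1$. If $\beta\in B$ is zero in $C_0$, then $h\beta=0$, so $\beta=(1-h)\beta\in\mm B$. Therefore $B/\mm B=B_0/\mm B_0$.

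On the points of $\Spec C_0$ every monomial takes values in $S$, so its image in $C_0$ is integral over $S$. Thus $B_0$ is a finitely generated torsion-free $S$-module. It is therefore free, and $\dim B_0/\mm B_0=\dim_\Omega C_0$.
\end{proof}

Birational varieties have the same generic fibre. This yields the degree one case of the formula of \cite{ST}, which is all we need.

\begin{proposition}\label{prop:push}
Suppose that a homomorphism $f:T\to T'$ maps $Y$ birationally to a closed subvariety $Z\subset T'$. Then $\Trop(Z)=f_*\Trop(Y)$, and the support of $\Trop(Z)$ is $f(\Trop(Y))$.
\end{proposition}

\begin{proof}
By (A) we have $f(\Trop(Y))\subset\Trop(Z)$. For both claims it therefore suffices to compare weights at a general rational point $w$ of a maximal cell $\tau$ of $\Trop(Z)$. The preimages of $w$ in $\Trop(Y)$ are rational points interior to maximal cells $\sigma_1,\dots,\sigma_r$ (a priori $r\ge0$) on which $f$ is injective.

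Choose $g:T'\to\Gm^e$ whose linear map is injective on every cell of $\Trop(Z)$. By (A), $g$ is dominant on every component of $Z$. Take $\omega=g(w)$, and form $Z_t$ using $g$ and $Y_t$ using $gf$. Birationality makes $f:Y_t\to Z_t$ an isomorphism. We count the points of $Z_t$ of valuation $w$ twice, applying Lemma~\ref{lem:count} first to $Z$ and then to $Y$. The degree of $g$ on a coset with lattice $N_\tau$ is $[\IZ^e:g(N_\tau)]$, and likewise for $gf$. So (A) and (B) give
\[
m_\tau\,[\IZ^e:g(N_\tau)]=\sum_{i=1}^r m_{\sigma_i}\,[\IZ^e:gf(N_{\sigma_i})].
\]
Dividing by $[\IZ^e:g(N_\tau)]$ leaves $m_\tau=\sum_i m_{\sigma_i}[N_\tau:f(N_{\sigma_i})]$.
\end{proof}

For $w\in\TrGr(k,n)=\Trop(\Gr(k,n))$, the space $\Lambda_w$ consists of those $v$ for which $\min_{i\in J}(w_{J\setminus i}+v_i)$ is attained at least twice for every $(k+2)$-subset $J$. If $L\in\Gr(k,n)^\circ$, then $\Trop(L)=\Lambda_{\val(L)}$ \cite{SS}. The rescaling argument used below to describe supports is Tripoli's.

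\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first equality is in Lemma~\ref{lem:bir}. The linear map of $\mu$ is $(v,w)\mapsto\varphi(v)+w$. Hence Lemma~\ref{lem:bir}, Proposition~\ref{prop:push} and \eqref{eq:prod} give
\[
\Trop(Z_X)=\mu_*(\Trop(X)\times\Gamma_0)=\varphi(\Trop(X))+\Gamma_0 .
\]
The last claim compares two finite unions of $\Gamma_{\val}$-rational polyhedra, so we check it on rational points. If $L\in\BG_u^\circ$, then $0=\val(u)\in\Lambda_{\val(L)}$. Conversely, let $L\in\Gr(k,n)^\circ$ with $0\in\Lambda_{\val(L)}$. By (A), some $x\in L^\circ$ has valuation $0$. Then $x^{-1}\cdot L$ lies in $\BG_u^\circ$ and has the same valuation as $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
By Proposition~\ref{prop:push}, $w\in\Trop(Z_X)$ if and only if $w-\varphi(v)\in\Gamma_0$ for some $v\in\Trop(X)$. The torus action makes $\TrGr(k,n)$ invariant under translation by $\varphi(v)$, and $\Lambda_{w-\varphi(v)}=\Lambda_w-v$. So $w-\varphi(v)\in\Gamma_0$ if and only if $w\in\TrGr(k,n)$ and $v\in\Lambda_w$.
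\end{proof}

\begin{definition}[\cite{Tri}]
The \emph{tropical Chow hypersurface} of a $d$-dimensional weighted complex $\Sigma\subset\IR^{n+1}/\IR$ is $Z_\Sigma=\varphi(\Sigma)+\Gamma_0$.
\end{definition}

\section{From the hypersurface back to the tropical variety}\label{sec:converse}

To prove Theorem~\ref{thm:inj} we pass to the chart $U$, where $\Gamma_0$ becomes a product of tropical hyperplanes.

Put $c_{ji}=a_j/b_{ji}$ and $c_j=(c_{j1},\dots,c_{jk})$. Up to signs, which do not affect tropicalizations, the functions $(a_j,c_j)_{0\le j\le d}$ define a homomorphism on $\T^{N-1}$. Let
\[
\pi:\IR^N/\IR\to(\IR\times\IR^k)^{d+1}
\]
be its linear map. We keep the names $(a_j,c_j)$ for the coordinates of the target. Inequalities between vectors are meant in every coordinate.

Let $H\subset\IR\times\IR^k$ be the fan, with all weights one, of points $(\alpha,\gamma)$ at which $\max(0,\alpha,\gamma_1,\dots,\gamma_k)$ is attained at least twice. One of its maximal cones is the orthant
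\[
O=\{\alpha=0,\ \gamma\le0\}.
\]
Two properties are immediate from the definition:
\begin{enumerate}
\item[(i)] every point of $H$ with $\gamma<0$ lies in $O$;
\item[(ii)] $O$ is the only maximal cone of $H$ on which $\alpha$ is constant.
\end{enumerate}

\begin{lemma}\label{lem:chart}
Let $\delta(y,z)=((z_0,y),\dots,(z_d,y))$. Then $\pi_*Z_\Sigma=\delta_*\Sigma+H^{d+1}$.
\end{lemma}

\begin{proof}
The torus element $(y,z)$ multiplies $a_j$ by $z_j$ and $b_{ji}$ by $z_j/y_i$. It therefore multiplies $c_{ji}$ by $y_i$, and $\pi\varphi=\delta$. A plane in $U$ contains $u$ when $a_j+\sum_ib_{ji}=1$ for all $j$. So the coordinates $(a,c)$ identify $\BG_u^\circ$ with a dense open subset of the product of the hypersurfaces $1+\sum_ic_{ji}^{-1}=a_j^{-1}$. Each of these has tropicalization $H$. Proposition~\ref{prop:push} and \eqref{eq:prod} give $\pi_*\Gamma_0=H^{d+1}$. Finally, $\pi_*$ respects Minkowski sums by functoriality.
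\end{proof}

A similar formula, in a product of dual projective spaces, appears in \cite[Proposition 3.2]{Fang}. The idea of probing a tropical variety with orthants is used in \cite{DFS} and \cite{Fink} to compute Chow polytopes. Here the point is that translates of an orthant with distinct apexes cannot cancel.

\begin{proposition}\label{prop:nonzero}
Let $\Sigma\neq0$ be a weighted complex of dimension $d$, with weights of either sign. For some ordering of $x_1,\dots,x_n$ we have $\pi_*Z_\Sigma\neq0$.
\end{proposition}

\begin{proof}
Pick a maximal cell $\sigma$ of $\Sigma$. Order the variables so that $z_1,\dots,z_d$ are coordinates on its affine span. Then $z_0=\ell(z_1,\dots,z_d)$ on $\sigma$ for an affine function $\ell$. We will find a nonzero weight of $\pi_*Z_\Sigma$ on the hyperplane
\[
E=\{a_0=\ell(a_1,\dots,a_d)\}.
\]
Write $q=(a_j,c_j)_{1\le j\le d}\in\IR^{d(k+1)}$, so that $(c_0,q)$ are coordinates on $E$. Splitting off the first factor of $H^{d+1}$ in Lemma~\ref{lem:chart}, we get
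\[
\pi_*Z_\Sigma=\Theta+(H\times\{0\}),\qquad\text{where}\quad\Theta=\delta_*\Sigma+(\{0\}\times H^d).
\]
From now on we identify $H$ with $H\times\{0\}$. Write $\Theta$ as a polyhedral complex of dimension $d(k+1)$ with nonzero weights. Call a maximal cell of $\Theta$ \emph{good} if it lies in $E$ and $q$ is injective on it.

We claim that good cells exist. Consider a point
\[
\delta(y,z)+(0,h_1,\dots,h_d),\qquad (y,z)\in\Sigma,\quad h_j\in H,
\]
of the open set $D=\{c_j<c_0\text{ for }1\le j\le d\}$. By (i), every $h_j$ lies in $O$. Hence $(y,z)=(c_0,a)$, and the point determines $(y,z)$ and all the $h_j$. So no cancellation occurs in $D$, and $\Theta$ has nonzero weight along $D\cap\{(c_0,a)\in\sigma\}$. This convex set has dimension $d(k+1)$ and lies in $E$. The map $q$ is injective on it, because $a_1,\dots,a_d$ determine the point $(c_0,a)$ of $\sigma$. The claim follows.

Now $\pi_*Z_\Sigma$ is a combination, with nonzero coefficients, of the polyhedra $\theta+\eta$ of dimension $\dim E$, where $\theta$ and $\eta$ are maximal cells of $\Theta$ and $H$. Suppose that such a polyhedron lies in $E$. Then $\theta\subset E$ and $a_0$ is constant on $\eta$, so $\eta=O$ by (ii). The dimension condition then says that $\theta$ is good. Thus the terms lying in $E$ are exactly the $\theta+O$ with $\theta$ good. In the coordinates $(c_0,q)$, a good cell is the graph of an affine map $\lambda_\theta:P_\theta\to\IR^k$ over a full-dimensional polyhedron $P_\theta\subset\IR^{d(k+1)}$, and
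\[
\theta+O=\{(c_0,q)\mid q\in P_\theta,\ c_0\le\lambda_\theta(q)\}.
\]

Choose $q$ in some $P_\theta$ and on the boundary of none. The vectors $\lambda_\theta(q)$, for the good cells with $q\in P_\theta$, are distinct, because distinct cells have disjoint relative interiors. Take the cell $\theta$ for one that is maximal in the coordinatewise order. The point $(\lambda_\theta(q),q)$ lies in $\theta+O$ and in no other $\theta'+O$ with $\theta'$ good. These polyhedra are closed, so near this point nothing cancels $\theta+O$. Hence $\pi_*Z_\Sigma\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
The map $\Sigma\mapsto Z_\Sigma$ is linear in the weights, and its kernel is zero by Proposition~\ref{prop:nonzero}.
\end{proof}

\section{Tropicalizations in families}\label{sec:families}

Tripoli used Chow forms to decide when two members of a family of space curves have the same tropicalization, under a transversality hypothesis \cite[Proposition 4.1]{Tri}. Working in charts removes both that hypothesis and the restriction on dimensions. For each ordering of $x_1,\dots,x_n$, let $F_X(a,b)$ be the reduced equation of $Z_X\cap U$.

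\begin{proposition}
Let $X,X'\subset\IP^n$ have pure dimension $d$, with all components meeting $\T^n$. Then $\Trop(X)=\Trop(X')$ if and only if $\Trop(\V(F_X))=\Trop(\V(F_{X'}))$ for every ordering. Both equalities include weights.
\end{proposition}

\begin{proof}
The set $Z_X^\circ$ is open and dense in $\V(F_X)$. In the coordinates $(a,c)$, Proposition~\ref{prop:push} and Theorem~\ref{thm:main} therefore give $\Trop(\V(F_X))=\pi_*Z_{\Trop(X)}$, and likewise for $X'$. This proves one implication. For the other, apply Proposition~\ref{prop:nonzero} to the complex obtained by subtracting the weights of $\Trop(X')$ from those of $\Trop(X)$.
\end{proof}

In particular, consider a family of such varieties defined over a trivially valued subfield of $K$. Two members have the same tropicalization exactly when, in each chart, their Chow forms have the same Newton polytope up to translation.

\begin{thebibliography}{99}

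\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

\bibitem{CLD} A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277.

\bibitem{CTY} M.~A.~Cueto, E.~A.~Tobis and J.~Yu, \emph{An implicitization challenge for binary factor analysis}, J. Symbolic Comput. \textbf{45} (2010), 1296--1315.

\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem{Fang} Y.~Fang, \emph{Critical Fubini--Study metrics over non-archimedean fields}, arXiv:2212.02486.

\bibitem{Fink} A.~Fink, \emph{Tropical cycles and Chow polytopes}, Beitr. Algebra Geom. \textbf{54} (2013), 13--40.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

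\bibitem{Gub} W.~Gubler, \emph{Forms and currents on the analytification of an algebraic variety (after Chambert-Loir and Ducros)}, arXiv:1303.7364.

\bibitem{KSZ} M.~M.~Kapranov, B.~Sturmfels and A.~V.~Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. \textbf{67} (1992), 189--218.

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem{OP} B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

\bibitem{SS} D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004), 389--411.

\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem{Tri} P.~Tripoli, \emph{Tropical Chow hypersurfaces}, arXiv:1612.05192.

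\end{thebibliography}

\end{document}
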